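\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Stab}{\operatorname{Stab}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Radial Projections and the Vector-Valued Borell Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a measurable map from $\R^{n}$ to the unit ball of $\R^{k}$, and let $X,Y$ be standard Gaussian vectors with correlation $\rho$. Hwang, Neeman, Parekh, Thompson and Wright conjectured in 2021 that the radial projection of $k$ coordinates onto the unit sphere minimizes $\E f(X)\cdot f(Y)$ when $\rho<0$, and maximizes it among maps of mean zero when $\rho>0$. We prove the first statement for every negative correlation when $k\geq7$, and the second for every positive correlation when $k\geq9$. For each $k\geq2$ we prove the conjecture on the interval $-\sqrt{1-1/k}\leq\rho\leq1-1/k$. The dimension $n$ is arbitrary, and we find all cases of equality. The second statement is false when $k=2$ and $\rho$ is near $1$. The other cases of small $k$ and large $|\rho|$ are not decided here.
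\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which map from Gaussian space to the unit ball of $\R^{k}$ has extremal noise stability? For $k=1$, Borell's theorem \cite{Bor85} gives the sign of a linear function. That theorem underlies the sharp Unique Games hardness of MAX-CUT \cite{KKMO07,MOO10}. In their work on Quantum MAX-CUT, Hwang, Neeman, Parekh, Thompson and Wright \cite{HNPTW23} conjectured that the answer for general $k$ is $x/|x|$, where $x$ consists of $k$ of the $n$ coordinates. They proved this for negative correlations when $n=k$, and they showed for positive correlations that one may assume $n=k$. Since the signs differ, the two results do not combine.

Later work treated bounded ranges of correlations. Heilman proved the conjecture for $k=3$ and $|\rho|\leq1/10$ in \cite{Hei23}, and for $k\geq3$ and $|\rho|\leq0.5843$ in \cite{Hei26}. The latter is the best earlier result that we know.\footnote{The results of \cite{HNPTW23,Hei23,Hei26} are quoted from memory, and our decomposition may overlap with those used in the last two papers. None of these results is assumed below.}

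In this paper we remove the restriction on the correlation once $k\geq7$ (for negative correlations) or $k\geq9$ (for positive correlations). We also enlarge the known range for every smaller $k\geq3$, and we include $k=2$. For $k=3$ our range is $[-\sqrt{2/3},\,2/3]$.

\subsection{Adapting the Product Construction}

At negative correlations one may assume that $f$ is odd. This rules out translations as competitors, and translations are what drive the usual dimension reduction. The same obstacle occurs in Barthe's isoperimetric problem for symmetric sets.

For that problem, Heilman \cite{Hei22}, building on Colding and Minicozzi \cite{CM12}, passes from a set $\Omega$ to $\Omega\times\R$. He multiplies an almost eigenfunction of the second variation operator, made from the curvature of $\partial\Omega$, by a quadratic Hermite polynomial in the new variable. The product satisfies the constraints, and its eigenvalue is smaller by $2$. The problem then turns on whether the top eigenvalue exceeds $2$.

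We run this comparison in the opposite direction, to certify that a candidate is optimal. Write $T_{\rho}(x/|x|)=\lambda(|x|)\,x/|x|$ on $\R^{k}$, where $T_{\rho}$ is the noise operator and $0<\rho<1$. Our substitute for the second variation operator is $S=\lambda^{-1}T_{\rho}$. A Hermite polynomial of degree $j$ in the other $n-k$ variables multiplies its eigenvalues by $\rho^{j}$. The almost eigenfunctions are the powers $|x|^{-p}$ of the curvature of concentric spheres. For $k\geq7$ they bound the spectrum of $S$ by $\rho^{-2}$, which disposes of all degrees $j\geq2$.

In degrees $0$ and $1$, the hypotheses and a rotation of the domain leave only coefficients of mean zero. To exploit this we use a product a second time. On $\R^{k}\times\R^{k}$, we multiply $|x|^{-p}|x'|^{-p}$ by the quadratic Hermite polynomial $|x'|^{2}-|x|^{2}$. This gains a factor $\rho^{2}$, and the resulting function controls all radial functions of mean zero.

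Several other ingredients are borrowed. Lemma \ref{nonrad} is essentially the argument of \cite{HNPTW23} for $n=k$. Proving that $x/|x|$ is a minimizer by a Lagrange multiplier and a Hardy inequality goes back to J\"ager and Kaul \cite{JK83} for harmonic maps; see \cite{INSZ18} for Ginzburg--Landau vortices. The threshold $7$ appears in both works. The determinant kernel of Section \ref{secrad} is a classical device of total positivity \cite{Kar68}.

\subsection{The case $2\leq k\leq6$}

Our proof uses the dimension of the target only once, to bound the rank of the linear part of $f$. It therefore applies to maps into a ball of any dimension whose linear part has rank at most $k$. This stronger statement holds at all negative correlations if and only if $k\geq7$ (Theorems \ref{main} and \ref{sharp}). A proof of the full conjecture for $k\leq6$ must use the target dimension in some further way.

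\subsection{Remaining Cases of the Conjecture}

We do not decide the conjecture for $2\leq k\leq6$ at correlations below $-\sqrt{1-1/k}$, or for $3\leq k\leq8$ at correlations above $1-1/k$. For $k=2$, we do not locate the positive correlation at which it starts to fail. Remark \ref{tie} shows that the case $k=3$ is borderline as the correlation tends to $1$.

\section{Statement of Results}

Let $\gamma_{n}$ be the standard Gaussian measure on $\R^{n}$, and let $B^{m}$ be the closed Euclidean unit ball of $\R^{m}$. For $-1<\rho<1$ and square integrable $f,g\colon\R^{n}\to\R^{m}$, define
$$T_{\rho}f(x):=\int f\big(\rho x+\sqrt{1-\rho^{2}}\,w\big)\,\d\gamma_{n}(w),\qquad
\langle f,g\rangle:=\int f\cdot g\,\d\gamma_{n}.$$
The \textbf{noise stability} of $f$ is $\Stab_{\rho}(f):=\langle f,T_{\rho}f\rangle$.

\begin{definition}
The \textbf{radial projection} $f_{k}\colon\R^{k}\to B^{k}$ is $f_{k}(x):=x/|x|$. We write $F_{k}(\rho):=\Stab_{\rho}(f_{k})$. Since $f_{k}$ is odd, $F_{k}(-\rho)=-F_{k}(\rho)$.
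\end{definition}

From now on $0<\rho<1$, and negative correlations are written as $-\rho$.

\begin{conj}[\textbf{Vector-Valued Borell Inequality}, \cite{HNPTW23}]\label{conj1}
Let $n\geq k$, and let $f\colon\R^{n}\to B^{k}$ be measurable.
\begin{itemize}
\item[(a)] $\Stab_{-\rho}(f)\geq F_{k}(-\rho)$.
\item[(b)] If $\int f\,\d\gamma_{n}=0$, then $\Stab_{\rho}(f)\leq F_{k}(\rho)$.
\end{itemize}
\end{conj}

The \textbf{linear part} of $f\colon\R^{n}\to B^{m}$ is the $m\times n$ matrix $\int f(x)x^{T}\,\d\gamma_{n}(x)$. When $m=k$ its rank is at most $k$, so the next theorem applies to every map in Conjecture \ref{conj1}.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
Let $m,n\geq k\geq2$. Let $f\colon\R^{n}\to B^{m}$ be a measurable map whose linear part has rank at most $k$.
\begin{itemize}
\item[(a)] If $k\geq7$, or if $\rho^{2}\leq1-1/k$, then
$$\Stab_{-\rho}(f)\geq F_{k}(-\rho).$$
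\item[(b)] Suppose $\int f\,\d\gamma_{n}=0$. If $k\geq9$, or if $\rho\leq1-1/k$, then
$$\Stab_{\rho}(f)\leq F_{k}(\rho).$$
\end{itemize}
In either case, equality holds exactly when $f(x)=Uf_{k}(Ox)$ almost everywhere, for an $m\times k$ matrix $U$ with orthonormal columns and a $k\times n$ matrix $O$ with orthonormal rows.
\end{theorem}

Theorem \ref{main} is proved in Section \ref{secmain} by combining Lemmas \ref{nonrad} and \ref{rad}.

\begin{theorem}[\textbf{Low Dimensions}]\label{sharp}
For $2\leq k\leq6$, the inequality of Theorem \ref{main}(a) fails for all $\rho$ near $1$, for some $f\colon\R^{k+3}\to B^{k+1}$ whose linear part has rank at most $k$. For $k=2$, Conjecture \ref{conj1}(b) fails for all $\rho$ near $1$.
\end{theorem}

The first assertion uses a target of dimension $k+1$, so it does not contradict Conjecture \ref{conj1}(a).

\begin{remark}
The rounding algorithm of \cite{BOV10} for rank $k$ MAX-CUT has approximation ratio $\min_{\rho}(1+F_{k}(\rho))/(1+\rho)$. Numerically, the minimum occurs near $\rho=0.617$ for $k=2$ and near $\rho=0.584$ for $k=3$. Theorem \ref{main}(a) covers both values.
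\end{remark}

\section{Preliminaries}

Fix $k\geq2$ and put $\sigma:=\sqrt{1-\rho^{2}}$. We identify a radial function on $\R^{k}$ with a function of $r=|x|$, and we let $\nu$ be the law of $|x|$ under $\gamma_{k}$.

\subsection{Hermite Polynomials}

The normalized Hermite polynomials $h_{\alpha}$ form an orthonormal basis of $L^{2}(\gamma_{n})$, and $T_{\pm\rho}h_{\alpha}=(\pm\rho)^{|\alpha|}h_{\alpha}$ \cite[Chapter 1]{Bog98}. In particular $T_{\rho}$ is positive semidefinite. The map $f_{k}$ has mean zero and norm one, and it is not linear. Hence
\begin{equation}\label{Fk}
F_{k}(\rho)<\rho.
\end{equation}

\subsection{Spherical Harmonics}

The kernel of $T_{\rho}$ with respect to $\gamma_{k}$ is
$$c(|x|)\,c(|x'|)\,e^{\rho\,x\cdot x'/\sigma^{2}},\qquad c(r):=\sigma^{-k/2}e^{-\rho^{2}r^{2}/(2\sigma^{2})}.$$
Let $Y$ be a spherical harmonic of degree $\ell$ on the unit sphere of $\R^{k}$, and let $\d\theta'$ be the uniform probability measure. The Funk--Hecke formula \cite[Chapter 9]{AAR99} gives
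$$\int e^{t\theta\cdot\theta'}Y(\theta')\,\d\theta'=e_{\ell}(t)Y(\theta),\qquad
e_{\ell}(t):=\Gamma(k/2)\,(t/2)^{1-k/2}I_{\ell+k/2-1}(t),$$
where $I_{\mu}$ is the modified Bessel function. So $T_{\rho}$ maps $\phi(r)Y(\theta)$ to $(K_{\ell}\phi)(r)Y(\theta)$, where $K_{\ell}$ is the operator on $L^{2}(\nu)$ with kernel
\begin{equation}\label{Kl}
K_{\ell}(r,s):=c(r)\,c(s)\,e_{\ell}(\rho rs/\sigma^{2}).
\end{equation}
For fixed $t>0$, $I_{\mu}(t)$ is positive and strictly decreasing in $\mu\geq0$ \cite[\S10.37]{DLMF}. Therefore
\begin{equation}\label{order}
K_{0}(r,s)>K_{1}(r,s)>K_{2}(r,s)>\cdots>0,\qquad\forall\,r,s>0.
\end{equation}
Define $\lambda:=K_{1}1>0$. The coordinates of $f_{k}$ are harmonics of degree one, so
\begin{equation}\label{lam}
T_{\rho}f_{k}=\lambda f_{k},\qquad\int\lambda\,\d\nu=F_{k}(\rho).
\end{equation}

\subsection{Schur's Test}

\begin{lemma}[\textbf{Schur's Test}]\label{schur}
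Let $K$ be a nonnegative symmetric kernel on a finite measure space. Let $\Psi>0$ and $\Phi$ be real functions with $\int(K\Psi/\Psi)\Phi^{2}<\infty$. Then
$$\iint K(a,b)\Phi(a)\Phi(b)\leq\int\frac{K\Psi}{\Psi}\,\Phi^{2}.$$
If $K>0$, equality forces $\Phi/\Psi$ to be constant almost everywhere.
\end{lemma}
\begin{proof}
Integrate $2|\Phi(a)\Phi(b)|\leq\Phi(a)^{2}\Psi(b)/\Psi(a)+\Phi(b)^{2}\Psi(a)/\Psi(b)$ against $K$. The right side equals $2\Phi(a)\Phi(b)$ only if $\Phi(a)/\Psi(a)=\Phi(b)/\Psi(b)$.
\end{proof}

Note that $\Psi$ need not be square integrable.

\section{Almost Eigenfunctions of $S$}

For a function $\phi$ on $\R^{k}$, define
$$S\phi:=\lambda^{-1}T_{\rho}\phi.$$
We will compute $S$ on powers of $r$ in terms of one family of integrals. For $a,z>0$ and $b>-1$, let
\begin{equation}\label{Gdef}
G_{a,b}(z):=\frac{z^{a}}{\Gamma(a)}\int_{0}^{1}t^{a-1}(1-t)^{b}e^{-zt}\,\d t
=\frac{1}{\Gamma(a)}\int_{0}^{z}w^{a-1}e^{-w}\Big(1-\frac{w}{z}\Big)^{b}\,\d w.
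\end{equation}
Let $\E_{z}$ denote expectation for the density on $(0,1)$ proportional to $t^{a-1}(1-t)^{b}e^{-zt}$. Put
\begin{equation}\label{gdef}
\tau_{a,b}(z):=\E_{z}t,\qquad g_{a,b}(z):=\frac{zG_{a,b}'(z)}{G_{a,b}(z)}=a-z\,\tau_{a,b}(z).
\end{equation}
We drop the subscripts when they are fixed. The derivative of $t^{a}(1-t)^{b+1}e^{-zt}$ has integral zero on $(0,1)$, so
\begin{equation}\label{ibp}
z\,\E_{z}[t(1-t)]=a-(a+b+1)\tau.
\end{equation}

\begin{lemma}\label{Glem}
Let $a>0$ and $b>-1$.
\begin{itemize}
\item[(i)] $\tau$ is positive and decreasing, and $g(0^{+})=a$.
\item[(ii)] $zg'=(a-g)(b+g)-zg$.
\item[(iii)] $G_{a,b}=\big(1+g_{a,b+1}/(b+1)\big)\,G_{a,b+1}$.
\item[(iv)] If $b>0$, then $g$ is positive and decreasing, and $G(z)\to1$ as $z\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $0<\tau<1$ and $\tau'=\tau^{2}-\E_{z}t^{2}<0$, which gives (i). Next,
$$zg'=-z\tau+z^{2}\E_{z}t^{2}-(z\tau)^{2}
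\stackrel{\eqref{ibp}}{=}z(z\tau-a)+z\tau(a+b-z\tau).$$
Substituting $z\tau=a-g$ gives (ii).

For (iii), take expectations with the parameters $a,b$. Then $G_{a,b+1}=(1-\tau)G_{a,b}$, and
$$g_{a,b+1}=a-\frac{z\,\E_{z}[t(1-t)]}{1-\tau}\stackrel{\eqref{ibp}}{=}\frac{(b+1)\tau}{1-\tau}.$$

For (iv), $z\tau(z)$ is the mean of the density on $(0,\infty)$ proportional to $w^{a-1}e^{-w}(1-w/z)_{+}^{b}$. We allow $z=\infty$, where the mean is $a$. If $z_{1}<z_{2}\leq\infty$, the ratio $(1-w/z_{1})_{+}^{b}/(1-w/z_{2})^{b}$ is nonincreasing and nonconstant on $(0,z_{2})$. Reweighting by such a function strictly lowers the mean. So $z\tau(z)$ is increasing and less than $a$. The limit of $G$ follows from \eqref{Gdef} by monotone convergence.
\end{proof}

For the rest of this section, let
$$z_{r}:=\frac{\rho^{2}r^{2}}{2\sigma^{2}},\qquad a_{0}:=\frac12,\qquad b_{0}:=\frac{k-1}{2}.$$
Write $G_{0},g_{0},\tau_{0}$ for the functions with parameters $a_{0},b_{0}$.

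\begin{lemma}[\textbf{Noise Applied to Powers}]\label{powers}
We have $\lambda(r)=G_{0}(z_{r})$. If $0<p<k$, $a=p/2$ and $b=(k-2-p)/2$, then
\begin{align}
T_{\rho}(r^{-p})&=(\rho r)^{-p}\,G_{a,b}(z_{r}),\label{pow1}\\
T_{\rho}(r^{2-p})&=\Big(\rho^{2}r^{2}+\sigma^{2}\big(k-2p+2g_{a,b}(z_{r})\big)\Big)\,T_{\rho}(r^{-p}).\label{pow2}
\end{align}
Also,
\begin{equation}\label{pow3}
T_{\rho}(r)=\rho r\lambda+(k-1)\sigma^{2}\,T_{\rho}(r^{-1}).
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^{k}$. Fix $x$ with $|x|=r>0$. Put $\xi:=\rho x/\sigma$, $W:=\xi+Z$ and $z:=z_{r}=|\xi|^{2}/2$. Then $T_{\rho}\psi(x)=\E\psi(\sigma W)$.

We use the identity
$$|W|^{-p}=\frac{2^{-a}}{\Gamma(a)}\int_{0}^{\infty}s^{a-1}e^{-s|W|^{2}/2}\,\d s.$$
Set $t=s/(1+s)$. Completing the square shows that the law of $W$, weighted by $e^{-s|W|^{2}/2}$, is $(1-t)^{k/2}e^{-zt}$ times the law of $(1-t)\xi+\sqrt{1-t}\,Z$. So for any polynomial $\psi$,
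\begin{equation}\label{mix}
\E\big[|W|^{-p}\psi(W)\big]=\frac{2^{-a}}{\Gamma(a)}\int_{0}^{1}t^{a-1}(1-t)^{b}e^{-zt}\,\E\psi\big((1-t)\xi+\sqrt{1-t}\,Z\big)\,\d t.
\end{equation}
Here $2^{-a}=|\xi|^{-p}z^{a}$. Taking $\psi=1$ gives \eqref{pow1}. Taking $p=1$ and $\psi(W)=W$ gives the formula for $\lambda$. Taking $\psi(W)=|W|^{2}$ gives
\begin{align*}
\frac{\E|W|^{2-p}}{\E|W|^{-p}}&=\E_{z}\big[2z(1-t)^{2}+k(1-t)\big]\\
&=(2z+k)(1-\tau)-2z\,\E_{z}[t(1-t)]\stackrel{\eqref{ibp}}{=}2z+k-2p+2g,
\end{align*}
since $a+b+1=k/2$. Multiplying by $\sigma^{2}$ gives \eqref{pow2}.

Finally, $f_{k}\in W^{1,1}_{\mathrm{loc}}$ and its divergence is $(k-1)/r$. Gaussian integration by parts yields
$$\E|W|=\xi\cdot\E f_{k}(W)+\E\,Z\cdot f_{k}(W)=|\xi|\lambda(r)+(k-1)\E|W|^{-1}.$$
Multiplying by $\sigma$ gives \eqref{pow3}.
\end{proof}

\begin{definition}\label{adm}
A pair $(p,C)$ is \textbf{admissible} if one of the following holds:
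\begin{itemize}
\item $p=1$ and $C=k/(k-1)$;
\item $p>0$, $\;p(k-2-p)\geq k-1$ and $C=1$.
\end{itemize}
In particular, $(2,1)$ is admissible for $k\geq7$, and $(3/2,1)$ is admissible for $k\geq9$.
\end{definition}

For radial functions $u,v$, define
$$(u\wedge v)(r,s):=u(r)v(s)-u(s)v(r),\qquad\forall\,0<r<s.$$

\begin{lemma}[\textbf{Almost Eigenfunctions}]\label{almost}
Let $(p,C)$ be admissible. Let $u:=r^{-p}$ and $v:=r^{2-p}$, so that $(u\wedge v)(r,s)=(rs)^{-p}(s^{2}-r^{2})>0$. Then, pointwise,
\begin{align}
Su&<C\rho^{-p}\,u,\label{one}\\
Su\wedge Sv&\leq C\rho^{2-2p}\,u\wedge v.\label{two}
\end{align}
\end{lemma}
\begin{proof}
\textbf{Case 1.} Suppose $p=1$ and $C=k/(k-1)$.

By \eqref{pow1} and Lemma \ref{Glem}(iii), $Su=q/(\rho r)$, where
$$q(r):=1+\frac{2g_{0}(z_{r})}{k-1}=C-\kappa r^{2}\tau_{0}(z_{r}),\qquad\kappa:=\frac{\rho^{2}}{(k-1)\sigma^{2}}.$$
Since $\tau_{0}>0$, we get \eqref{one}. By \eqref{pow3}, $Sv$ is $\rho r$ plus a constant multiple of $Su$. So for $r<s$,
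$$(Su\wedge Sv)(r,s)=\frac{q(r)s^{2}-q(s)r^{2}}{rs}
=C\,\frac{s^{2}-r^{2}}{rs}-\kappa rs\big(\tau_{0}(z_{r})-\tau_{0}(z_{s})\big).$$
Since $\tau_{0}$ is decreasing, we get \eqref{two}.

\textbf{Case 2.} Suppose $p(k-2-p)\geq k-1$ and $C=1$.

Then $1<p<k-2$. Let $G,g$ have the parameters $a=p/2>a_{0}$ and $b=(k-2-p)/2>0$. We claim that $g>g_{0}$ on $(0,\infty)$. This holds near $0$ by Lemma \ref{Glem}(i). At any point where $g=g_{0}$, parts (ii) and (iv) of that lemma give
\begin{align*}
z(g-g_{0})'&=ab-a_{0}b_{0}+\big((a-b)-(a_{0}-b_{0})\big)g\\
&=\frac{p(k-2-p)-(k-1)}{4}+pg>0.
\end{align*}
So $g-g_{0}$ has no first zero, and the claim follows.

By \eqref{gdef}, the ratio $G/G_{0}$ is therefore strictly increasing. It tends to $1$ at infinity, so $G<G_{0}$. Together with Lemma \ref{powers}, this proves \eqref{one}.

Now let $r<s$. Using \eqref{pow2} and the fact that $g$ is decreasing,
\begin{align*}
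(Su\wedge Sv)(r,s)&=Su(r)\,Su(s)\Big(\rho^{2}(s^{2}-r^{2})+2\sigma^{2}\big(g(z_{s})-g(z_{r})\big)\Big)\\
&\leq\rho^{2}\,Su(r)\,Su(s)\,(s^{2}-r^{2})
\stackrel{\eqref{one}}{\leq}\rho^{2-2p}(rs)^{-p}(s^{2}-r^{2}).\qedhere
\end{align*}
\end{proof}

\section{Non-Radial Modes are Stable}

For an integer $j\geq0$ and $\phi\in L^{2}(\gamma_{k})$, scalar or vector-valued, define
\begin{equation}\label{Qdef}
Q_{j}(\phi):=\int\lambda|\phi|^{2}\,\d\gamma_{k}-\rho^{j}\langle\phi,T_{\rho}\phi\rangle.
\end{equation}
This quadratic form is bounded, since $0<\lambda\leq1$, and it is nondecreasing in $j$. It is additive over the coordinates of $\phi$ and over the terms of its expansion in orthonormal spherical harmonics.

\begin{lemma}[\textbf{Non-Radial Modes}, cf.\ \cite{HNPTW23}]\label{nonrad}
Let $\phi\colon\R^{k}\to\R^{m}$ be square integrable, with mean zero on almost every sphere centered at the origin. Then $Q_{j}(\phi)\geq0$ for all $j\geq0$. If $Q_{j}(\phi)=0$ and $\phi\neq0$, then $j=0$ and $\phi=Uf_{k}$ for a constant matrix $U$.
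\end{lemma}
\begin{proof}
Consider one scalar term $\psi(r)Y(\theta)$, where $\psi\neq0$ and $Y$ has degree $\ell\geq1$. Lemma \ref{schur} with $\Psi=1$ gives
$$\int\psi\,K_{\ell}\psi\,\d\nu\leq\int(K_{\ell}1)\,\psi^{2}\,\d\nu\stackrel{\eqref{order}}{\leq}\int\lambda\psi^{2}\,\d\nu.$$
Equality throughout forces $\psi$ to be constant and $\ell=1$. Summing over the terms proves the case $j=0$. For $j\geq1$, it follows that $Q_{j}(\phi)\geq(1-\rho^{j})\int\lambda|\phi|^{2}\,\d\gamma_{k}$.
\end{proof}

\section{Bounds for Radial Modes}\label{secrad}

Equip $D:=\{(r,s)\colon0<r<s\}$ with the measure $\nu\otimes\nu$. Define a symmetric kernel on $D$ by
$$J\big((r,s),(r',s')\big):=K_{0}(r,r')K_{0}(s,s')-K_{0}(r,s')K_{0}(s,r').$$

\begin{lemma}[\textbf{The Determinant Kernel}]\label{tp}
We have $J\geq0$. If $K_{0}|u|$ and $K_{0}|v|$ are finite, then $J(u\wedge v)=K_{0}u\wedge K_{0}v$.
\end{lemma}
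\begin{proof}
The function $e_{0}(t)=\int\cosh(t\theta_{1})\,\d\theta$ has an even power series with positive coefficients. By \eqref{Kl}, $K_{0}(r,s)=c(r)c(s)\sum_{i\geq0}\beta_{i}(rs)^{2i}$ with $\beta_{i}>0$. Expanding the determinant,
$$J=c(r)c(s)c(r')c(s')\sum_{i<j}\beta_{i}\beta_{j}\big(r^{2i}s^{2j}-r^{2j}s^{2i}\big)\big((r')^{2i}(s')^{2j}-(r')^{2j}(s')^{2i}\big).$$
Each term is positive when $r<s$ and $r'<s'$.

For the second assertion, the formulas for $J$ and $u\wedge v$ are both antisymmetric in $(r',s')$. The integral of their product over $D$ is therefore half of its integral over $(0,\infty)^{2}$. Expand the product and apply Fubini's Theorem.
\end{proof}

\begin{lemma}[\textbf{Radial Modes}]\label{rad}
Let $(p,C)$ be admissible, and let $\phi\in L^{2}(\gamma_{k})$ be radial and nonzero.
\begin{itemize}
\item[(i)] If $C\rho^{j-p}\leq1$, then $Q_{j}(\phi)>0$.
\item[(ii)] If $\int\phi\,\d\gamma_{k}=0$ and $C\rho^{j+3-2p}\leq1$, then $Q_{j}(\phi)>0$.
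\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $\phi$ is scalar. Let $u,v$ be as in Lemma \ref{almost}. On radial functions, $T_{\rho}=K_{0}=\lambda S$. Lemma \ref{schur} with $\Psi=u$ gives
$$\langle\phi,T_{\rho}\phi\rangle\leq\int\frac{Su}{u}\,\lambda\phi^{2}\,\d\nu\stackrel{\eqref{one}}{<}C\rho^{-p}\int\lambda\phi^{2}\,\d\nu.$$
This proves (i).

For (ii), we work on $D$ with
$$\Psi:=u\wedge v>0,\qquad\Phi(r,s):=(1\wedge\phi)(r,s)=\phi(s)-\phi(r).$$
By Lemma \ref{tp} and \eqref{two},
\begin{equation}\label{JPsi}
J\Psi(r,s)\leq C\rho^{2-2p}\,\lambda(r)\lambda(s)\,\Psi(r,s).
\end{equation}
Since $K_{0}1=1$, Lemma \ref{tp} also gives $J\Phi=1\wedge K_{0}\phi$. As $\phi$ has mean zero,
$$\int_{D}\Phi\,J\Phi=\frac12\iint\big(\phi(s)-\phi(r)\big)\big(K_{0}\phi(s)-K_{0}\phi(r)\big)\,\d\nu(r)\,\d\nu(s)=\langle\phi,T_{\rho}\phi\rangle.$$
On the other hand,
$$\int_{D}\lambda(r)\lambda(s)\Phi^{2}=\int\lambda\,\d\nu\int\lambda\phi^{2}\,\d\nu-\Big(\int\lambda\phi\,\d\nu\Big)^{2}
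\stackrel{\eqref{lam}}{\leq}F_{k}(\rho)\int\lambda\phi^{2}\,\d\nu.$$
Applying Lemma \ref{schur} to $J$ and using \eqref{JPsi}, we conclude that
\[
\langle\phi,T_{\rho}\phi\rangle\leq C\rho^{2-2p}F_{k}(\rho)\int\lambda\phi^{2}\,\d\nu\stackrel{\eqref{Fk}}{<}C\rho^{3-2p}\int\lambda\phi^{2}\,\d\nu.\qedhere
\]
\end{proof}

\section{Radial Projections are Optimal}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
We first reduce part (a) to odd maps. Let $f_{e}$ and $f_{o}$ be the even and odd parts of $f$. The Hermite expansion gives
\begin{equation}\label{odd}
\Stab_{-\rho}(f)=\Stab_{\rho}(f_{e})-\Stab_{\rho}(f_{o})\geq-\Stab_{\rho}(f_{o}),
\end{equation}
with equality only if $f_{e}=0$. The map $f_{o}$ takes values in $B^{m}$ and has the same linear part as $f$. So in part (a) we may assume that $f$ is odd. In both parts, the goal is then $\Stab_{\rho}(f)\leq F_{k}(\rho)$.

Write a point of $\R^{n}$ as $(x,y)\in\R^{k}\times\R^{n-k}$. The linear part of $f$ has a kernel of dimension at least $n-k$. After a rotation of $\R^{n}$, we may assume that
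\begin{equation}\label{rot}
\int f(x,y)\,y_{i}\,\d\gamma_{n}=0,\qquad\forall\,1\leq i\leq n-k.
\end{equation}
Expand $f(x,y)=\sum_{\alpha}\phi_{\alpha}(x)h_{\alpha}(y)$. Let $\bar\phi_{\alpha}$ be the average of $\phi_{\alpha}$ over spheres centered at the origin, and let $\phi_{\alpha}^{\circ}:=\phi_{\alpha}-\bar\phi_{\alpha}$. We have
$$\Stab_{\rho}(f)=\sum_{\alpha}\rho^{|\alpha|}\langle\phi_{\alpha},T_{\rho}\phi_{\alpha}\rangle,\qquad
\int\lambda(|x|)\,|f|^{2}\,\d\gamma_{n}=\sum_{\alpha}\int\lambda|\phi_{\alpha}|^{2}\,\d\gamma_{k}.$$
By \eqref{lam} and \eqref{Qdef},
\begin{equation}\label{deficit}
F_{k}(\rho)-\Stab_{\rho}(f)=\int\lambda(|x|)\big(1-|f|^{2}\big)\,\d\gamma_{n}
+\sum_{\alpha}Q_{|\alpha|}(\phi_{\alpha}^{\circ})+\sum_{\alpha}Q_{|\alpha|}(\bar\phi_{\alpha}).
\end{equation}
The integral is nonnegative since $|f|\leq1$. The first sum is nonnegative by Lemma \ref{nonrad}. We now show that
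\begin{equation}\label{goal}
Q_{|\alpha|}(\bar\phi_{\alpha})>0\qquad\text{whenever }\bar\phi_{\alpha}\neq0.
\end{equation}

\textbf{Case 1.} Assume that $f$ is odd, under the hypotheses of (a).

Take $(p,C)=(2,1)$ if $k\geq7$, and $(p,C)=(1,k/(k-1))$ otherwise. This pair is admissible, and
$$C\rho^{4-2p}\leq1,\qquad C\rho^{3-p}\leq1.$$
If $|\alpha|$ is even, then $\phi_{\alpha}$ is odd, so $\bar\phi_{\alpha}=0$. If $|\alpha|=1$, then $\bar\phi_{\alpha}$ has mean zero by \eqref{rot}, and Lemma \ref{rad}(ii) applies by the first inequality. If $|\alpha|\geq3$, then Lemma \ref{rad}(i) applies by the second.

\textbf{Case 2.} Assume the hypotheses of (b).

Take $(p,C)=(3/2,1)$ if $k\geq9$, and $(p,C)=(1,k/(k-1))$ otherwise. This pair is admissible, and
$$C\rho^{3-2p}\leq1,\qquad C\rho^{2-p}\leq1.$$
If $|\alpha|\leq1$, then $\bar\phi_{\alpha}$ has mean zero, by the assumption on $f$ or by \eqref{rot}. So Lemma \ref{rad}(ii) applies. If $|\alpha|\geq2$, then Lemma \ref{rad}(i) applies.

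This proves \eqref{goal}, and with it both inequalities.

Suppose that equality holds. Then every term on the right of \eqref{deficit} vanishes. By \eqref{goal} and Lemma \ref{nonrad}, $f(x,y)=Uf_{k}(x)$ for a constant matrix $U$. The integral in \eqref{deficit} vanishes only if $|f|=1$ almost everywhere, so $U$ has orthonormal columns. Undoing the rotation, and recalling the equality case of \eqref{odd}, gives the stated form. Conversely, every map of that form has the same noise stability as $f_{k}$.
\end{proof}

\section{Radial Projections can be Beaten in Low Dimensions}

Suppose $|f|=1$ almost everywhere, and let $w_{j}$ be the squared norm of the part of $f$ of Hermite degree $j$. By monotone convergence,
\begin{equation}\label{energy}
\lim_{\rho\to1^{-}}\frac{1-\Stab_{\rho}(f)}{1-\rho}=\sum_{j}jw_{j}=\mathcal{E}(f).
\end{equation}
Here $\mathcal{E}(f):=\int|\nabla f|^{2}\,\d\gamma_{n}$ if $f$ lies in the Gaussian Sobolev space $W^{1,2}(\gamma_{n})$, and $\mathcal{E}(f):=\infty$ otherwise \cite[Chapter 1]{Bog98}. Since $|\nabla f_{k}|^{2}=(k-1)/|x|^{2}$,
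$$\mathcal{E}(f_{2})=\infty,\qquad\mathcal{E}(f_{k})=\frac{k-1}{k-2},\quad\forall\,k\geq3.$$
So if $\mathcal{E}(f)<\mathcal{E}(f_{k})$, then $\Stab_{\rho}(f)>F_{k}(\rho)$ for all $\rho$ near $1$. If $f$ is also odd, then $\Stab_{-\rho}(f)<F_{k}(-\rho)$ for those $\rho$.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $y\in\R^{3}$, let $\psi(y):=\sin y_{1}\sin y_{2}\sin y_{3}$. In each of the two cases below, we construct an odd map $f$ from $\R^{k}\times\R^{3}$ to the unit sphere of $\R^{k+1}$ with $\mathcal{E}(f)<\mathcal{E}(f_{k})$. Its last coordinate is odd in each $y_{i}$ separately, and so is orthogonal to every linear function. The linear part of $f$ thus has rank at most $k$.

\textbf{Case 1.} Suppose $3\leq k\leq6$.

Let $\eta\in C_{c}^{\infty}(0,\infty)$. Put $\vartheta:=\epsilon\,\eta(|x|)\psi(y)$ and $f:=(\cos\vartheta\,f_{k}(x),\,\sin\vartheta)$. Then $|\nabla f|^{2}=|\nabla\vartheta|^{2}+(k-1)|x|^{-2}\cos^{2}\vartheta$, so
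$$\mathcal{E}(f)-\mathcal{E}(f_{k})=\epsilon^{2}\Big[\|\psi\|^{2}\int\Big((\eta')^{2}-\frac{k-1}{r^{2}}\eta^{2}\Big)\d\nu+\|\nabla\psi\|^{2}\int\eta^{2}\,\d\nu\Big]+O(\epsilon^{4}).$$
The norms are those of $L^{2}(\gamma_{3})$. The sharp constant in Hardy's inequality for radial functions is $(k-2)^{2}/4$, which is less than $k-1$. Hence some $\eta_{0}\in C_{c}^{\infty}(0,\infty)$ satisfies
$$\int_{0}^{\infty}\Big((\eta_{0}')^{2}-\frac{k-1}{r^{2}}\eta_{0}^{2}\Big)r^{k-1}\,\d r<0.$$
Take $\eta(r)=\eta_{0}(r/\delta)$. As $\delta\to0$, the first integral in the bracket is asymptotic to a negative multiple of $\delta^{k-2}$, while the second is $O(\delta^{k})$. Choose $\delta$ small, and then $\epsilon$ small.

\textbf{Case 2.} Suppose $k=2$.

Put $f:=(x,\psi(y))/\sqrt{|x|^{2}+\psi(y)^{2}}$. This map is an almost everywhere limit of the smooth maps $(x,\psi)/\sqrt{|x|^{2}+\psi^{2}+\epsilon}$, whose squared gradients are at most $5/(|x|^{2}+\psi^{2})$. The Gaussian integral of this bound in $x$ is $O(1+\log(1/|\psi(y)|))$, which is integrable in $y$. So $\mathcal{E}(f)<\infty$.

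It remains to disprove Conjecture \ref{conj1}(b) for $k=2$. Let $N$ be the standard Gaussian distribution function, and put
$$f(x):=\big(\cos2\pi N(x_{1}),\,\sin2\pi N(x_{1})\big).$$
Since $N(x_{1})$ is uniformly distributed, $f$ has mean zero. Since $f$ is Lipschitz, $\mathcal{E}(f)<\infty=\mathcal{E}(f_{2})$.
\end{proof}

\begin{remark}\label{tie}
For $x\in\R^{2}$ and $a>0$, let $f(x):=(2ax,\,a^{2}-|x|^{2})/(a^{2}+|x|^{2})$, a map into the unit sphere of $\R^{3}$. Choose $a$ so that $\int a^{2}/(a^{2}+|x|^{2})\,\d\gamma_{2}=1/2$. Then $f$ has mean zero, and an integration by parts gives
$$\mathcal{E}(f)=\int_{0}^{\infty}\frac{4a^{2}e^{-s/2}}{(a^{2}+s)^{2}}\,\d s=4-4\int\frac{a^{2}}{a^{2}+|x|^{2}}\,\d\gamma_{2}=2=\mathcal{E}(f_{3}).$$
By \eqref{energy}, this smooth function of two variables ties with $f_{3}$ to first order as $\rho\to1$.
\end{remark}

\end{document}
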